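\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PSF}{\mathrm{PSF}}
\newcommand{\ch}{\mathrm{ch}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sparse Domination of Rough Bilinear Operators]
{A Short Proof of Sparse Domination for Rough Bilinear Singular Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Barron's theorem that the bilinear singular integral
with kernel $\Omega(y/|y|)|y|^{-2d}$, where $\Omega\in L^\infty(S^{2d-1})$ has
mean zero, satisfies a $(p,p,p)$ sparse bound for every $p>1$. An explicit
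reproducing formula reduces the problem to positive forms of paraproduct type,
which are handled by one stopping time. The decay needed to sum these forms
comes from H\"older's inequality on the Fourier side. No prior boundedness
result for bilinear singular integrals, rough or smooth, is used.
\end{abstract}

\maketitle

\section{Introduction}

Homogeneous singular integrals with no smoothness on the sphere were first
bounded on $L^p$ by Calder\'on and Zygmund \cite{CZ}. Duoandikoetxea and Rubio
de Francia \cite{DR} later treated them through the decay of Fourier transforms,
Seeger \cite{Seeger} obtained the weak $(1,1)$ estimate in all dimensions, and
Conde-Alonso, Culiuc, Di Plinio, and Ou \cite{CCDO} proved sparse bounds.

The bilinear version goes back to Coifman and Meyer \cite{CM}. Given
$\Omega\in L^\infty(S^{2d-1})$ with $\int_{S^{2d-1}}\Omega\,d\sigma=0$, and
writing $y=(y_1,y_2)\in\R^d\times\R^d$, it is the operator
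\[
T_\Omega(f_1,f_2)(x)=\mathrm{p.v.}\int_{\R^{2d}}
\frac{\Omega(y/|y|)}{|y|^{2d}}\,f_1(x-y_1)f_2(x-y_2)\,dy .
\]
Grafakos, He, and Honz\'{\i}k \cite{GHH} established its Lebesgue space bounds
by expanding the multiplier in wavelets. Bhojak and Shrivastava \cite{BS} have
since found a proof based on local Fourier series.

A family $\mathcal S$ of cubes in $\R^d$ is \emph{$\eta$-sparse} if there are
pairwise disjoint measurable sets $E_Q\subset Q$, $Q\in\mathcal S$, with
$|E_Q|\ge\eta|Q|$. The associated \emph{positive sparse form} is
\[
\PSF^{(p,p,p)}_{\mathcal S}(f_1,f_2,f_3)
=\sum_{Q\in\mathcal S}|Q|\prod_{i=1}^3(f_i)_{p,Q},
\qquad (f)_{p,Q}=\Big(\frac1{|Q|}\int_Q|f|^p\Big)^{1/p}.
\]
Every supremum over $\mathcal S$ below runs over the $\eta$-sparse families
with $\eta=\frac12\cdot5^{-d}$. Our purpose is to give a new proof of the main
result of \cite{Barron}.

\begin{thm}[Barron]\label{main}
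Let $\Omega\in L^\infty(S^{2d-1})$ have mean zero and let $1<p<\infty$. There
is a constant $C_p$, depending only on $p$ and $d$, such that
\begin{equation}\label{mainineq}
|\langle T_\Omega(f_1,f_2),f_3\rangle|
\le C_p\|\Omega\|_{L^\infty(S^{2d-1})}
\sup_{\mathcal S}\PSF^{(p,p,p)}_{\mathcal S}(f_1,f_2,f_3).
\end{equation}
This holds for all bounded compactly supported functions, and more generally
for $f_i\in L^{q_i}(\R^d)$ with $1<q_i<\infty$ and $\sum_i1/q_i=1$.
\end{thm}

The pairing in \eqref{mainineq} is the limit of the forms obtained by
restricting the kernel to $\epsilon<|y|<N$. We show that this limit exists, and
that the truncated forms obey \eqref{mainineq} whenever its right side is
finite. The weighted inequalities in \cite[Section 5]{Barron} are derived from
\eqref{mainineq}, and we do not repeat that derivation.

The proof in \cite{Barron} splits $T_\Omega$ into bilinear Calder\'on--Zygmund
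operators and takes from \cite{GHH} the decay of their
$L^2\times L^2\to L^1$ norms. It then interpolates in spaces attached to
stopping collections, and applies a multilinear version of the domination
principle of \cite{CCDO}. Grafakos, Wang, and Xue \cite{GWX} and Dan and Xue
\cite{DX} extended this scheme to unbounded $\Omega$, and Wu \cite{Wu} refined
it to get $C_p\lesssim p/(p-1)$. Cao, Du, and Yabuta \cite{CDY} recently found
the optimal open range of sparse exponents for $\Omega\in L^q$. They use a
different domination principle, again combined with the frequency decay
estimates of \cite{GHH} and later work. We do not address these extensions.

Each of these proofs needs a global bound for the operator first, and then a
second argument to localize it. Here the sparse bound is proved directly, and
two observations keep the proof short.
\begin{enumerate}
\item At one spatial scale, it is enough to bound the trilinear form on
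$L^2\times L^2\times L^2$. Such a bound follows from H\"older's inequality as
soon as the multiplier lies in $L^4$ (Lemma \ref{holder}). This replaces the
wavelets and the local Fourier series.
\item One reproducing formula, with compactly supported kernels, places a mean
zero convolution on the singular kernel and on two of the three functions at
the same time (Lemma \ref{repro}). The first gives decay, and the other two
give square functions. After this step only positive quantities remain, so
there are no good and bad parts, adjoint forms, or localized function spaces
to consider.
\end{enumerate}

Several ingredients have clear precedents. The decomposition of the kernel in
both space and frequency, and its Fourier decay, come from \cite{DR}. The role
of the exponent $4$ for bilinear multipliers was found by Grafakos, He, and
Slav\'{\i}kov\'a \cite{GHS}, and trilinear inequalities on $\Z^d$ akin to
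Lemma \ref{holder} are central in the work of Kato, Miyachi, and Tomita
\cite{KMT}. Lemma \ref{repro} is a variant of the paraproduct decomposition of
Coifman and Meyer \cite{CM2}, proved by continuous telescoping as in
\cite{Durcik}. Combining a single-scale estimate with Littlewood--Paley theory
in two of the functions is also the route to the Lebesgue space bounds in
\cite{BS,Cen}. Our stopping time is of the kind used in \cite{Lacey,LLO}.
Theorem \ref{abstract} below is modeled on the sparse bounds for dyadic shifts
in \cite{CDO,LM}, and local square functions are used in a similar way in
\cite{CDY} for pseudodifferential operators.

\subsection{Structure of Paper}
Section \ref{sec:abstract} states a sparse bound for positive model forms,
Theorem \ref{abstract}. Section \ref{sec:single} contains the single-scale
estimates. In Section \ref{sec:rough} we dominate the form of $T_\Omega$ by an
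average of model forms and deduce Theorem \ref{main}. Theorem \ref{abstract} is
proved in Section \ref{sec:proof}.

\subsection{Notation and Definitions}
Let $\D$ be the standard dyadic lattice in $\R^d$, and let $\D_\ell$ consist of
its cubes of side $\ell\in2^{\Z}$. The side of $Q$ is $\ell(Q)$, and $aQ$ is
the concentric dilate. For a function $h$ on $\R^n$ we put
$h_t(x)=t^{-n}h(x/t)$ and $\widehat h(\xi)=\int h(x)e^{-2\pi\ii x\cdot\xi}dx$.
We write $M$ for the uncentered maximal operator over cubes and $p'=p/(p-1)$.
Constants implied by $\lesssim$ depend only on $d$, the exponents, and fixed
bump functions. For a bounded compactly supported $\kappa$ on $\R^{2d}$, set
\[
\Lambda_\kappa(g_1,g_2,g_3)=\int_{\R^d}\int_{\R^{2d}}
\kappa(y)\,g_1(x-y_1)g_2(x-y_2)g_3(x)\,dy\,dx .
\]
The frequency variable in $\R^{2d}$ is $\zeta=(\xi_1,\xi_2)$, and we always put
$\xi_3=-\xi_1-\xi_2$.

Besides Plancherel's theorem and the maximal theorem, we use three textbook
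results.

\smallskip
\noindent\textbf{(A)} \emph{Multilinear Riesz--Thorin theorem}
\cite[Corollary 7.2.11]{MFA}. Suppose that a trilinear form on
$L^1\cap L^\infty$ is bounded by $A_1\prod_i\|g_i\|_1$ and by
$A_2\prod_i\|g_i\|_2$. Then for $1<p<2$ it is bounded by
$A_1^{1-2/p'}A_2^{2/p'}\prod_i\|g_i\|_p$.

\smallskip
\noindent\textbf{(B)} \emph{Littlewood--Paley inequality}
\cite[Theorem 6.1.2]{CFA}. If $\psi\in C_c^\infty(\R^d)$ has mean zero and
$1<p<\infty$, then
\[
\Big\|\Big(\sum_{k\in\Z}|\psi_{\lambda2^k}*g|^2\Big)^{1/2}\Big\|_p
\lesssim\|g\|_p .
\]
By dilation, the constant does not depend on $\lambda>0$.

\smallskip
\noindent\textbf{(C)} \emph{Fefferman--Stein inequality} \cite{FS}. For
$1<r\le\infty$ and $s>0$,
\[
\big|\{x:\|(Mh_k(x))_k\|_{\ell^r}>s\}\big|
\lesssim\frac1s\int_{\R^d}\|(h_k(x))_k\|_{\ell^r}\,dx .
\]
The case $r=\infty$ is the maximal theorem applied to $\sup_k|h_k|$.

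\section{Abstract Sparse Theorem}\label{sec:abstract}

Call a triple $\vec\psi=(\psi^1,\psi^2,\psi^3)$ \emph{admissible} if each
$\psi^i$ is a smooth function supported in the unit ball of $\R^d$, and at
least two of the three have mean zero. For $0<\lambda\le1$ define the model
form
\[
\Pi^{\vec\psi}_{p,\lambda}(f_1,f_2,f_3)
=\sum_{Q\in\D}|Q|\prod_{i=1}^3\big(\psi^i_{\lambda\ell(Q)}*f_i\big)_{p,3Q}.
\]

\begin{thm}\label{abstract}
Let $\vec\psi$ be admissible and let $1<p<2$. For bounded compactly supported
$f_1,f_2,f_3$,
\[
\Pi^{\vec\psi}_{p,\lambda}(f_1,f_2,f_3)
\lesssim\sup_{\mathcal S}\PSF^{(p,p,p)}_{\mathcal S}(f_1,f_2,f_3),
\]
with a constant independent of $\lambda\in(0,1]$.
\end{thm}

Because the constant is independent of $\lambda$, any positive power of
$\lambda$ gained from the kernel will be enough to prove Theorem \ref{main}.
The proof of Theorem \ref{abstract} does not involve $\Omega$, and we leave it
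for Section \ref{sec:proof}.

\section{Single-Scale Estimates}\label{sec:single}

In this section $\kappa$ is a bounded compactly supported function on
$\R^{2d}$, and $g_1,g_2,g_3\in L^1(\R^d)\cap L^\infty(\R^d)$.

\begin{lemma}\label{holder}
We have
\begin{equation}\label{fourier}
\Lambda_\kappa(g_1,g_2,g_3)=\int_{\R^{2d}}\widehat\kappa(\zeta)\,
\widehat{g_1}(\xi_1)\widehat{g_2}(\xi_2)\widehat{g_3}(\xi_3)\,d\zeta ,
\end{equation}
and the integrand has $L^1$ norm at most
$\|\widehat\kappa\|_4\,\|g_1\|_2\|g_2\|_2\|g_3\|_2$.
\end{lemma}

\begin{proof}
The function $F(y)=\int g_1(x-y_1)g_2(x-y_2)g_3(x)\,dx$ is bounded and
integrable, and $\widehat F(-\zeta)=\prod_i\widehat{g_i}(\xi_i)$. Since
$\Lambda_\kappa(g_1,g_2,g_3)=\int\kappa F$, Parseval's identity gives
\eqref{fourier}. Put $u_i(\zeta)=|\widehat{g_i}(\xi_i)|$. The modulus of the
integrand is
\[
|\widehat\kappa|\cdot(u_1u_2)^{1/2}\cdot(u_1u_3)^{1/2}\cdot(u_2u_3)^{1/2}.
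\]
For $i\ne j$ the map $\zeta\mapsto(\xi_i,\xi_j)$ preserves measure, so
$\|(u_iu_j)^{1/2}\|_4=\|g_i\|_2^{1/2}\|g_j\|_2^{1/2}$. Now apply H\"older's
inequality with all four exponents equal to $4$.
\end{proof}

\begin{lemma}\label{single}
Let $1<p<2$ and $\ell\in2^\Z$. Suppose that $\kappa$ is supported in
$\{|y|\le\ell\}$, that $\|\kappa\|_\infty\le\ell^{-2d}$, and that
$\|\widehat\kappa\|_\infty\le\delta$. Then
\[
|\Lambda_\kappa(g_1,g_2,g_3)|
\lesssim\delta^{1/p'}\sum_{Q\in\D_\ell}|Q|\prod_{i=1}^3(g_i)_{p,3Q}.
\]
\end{lemma}

\begin{proof}
Replacing $\kappa(y)$ by $\ell^{2d}\kappa(\ell y)$ and $g_i(x)$ by
$g_i(\ell x)$, we may assume that $\ell=1$. Then $|\kappa|\le1$, so
$\Lambda_\kappa$ is bounded by $\prod_i\|g_i\|_1$. Also
\[
\|\widehat\kappa\|_4^2\le\|\widehat\kappa\|_\infty\|\widehat\kappa\|_2
\le\delta\|\kappa\|_2\lesssim\delta ,
\]
so by Lemma \ref{holder} it is bounded by a constant times
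$\delta^{1/2}\prod_i\|g_i\|_2$. By (A),
\[
|\Lambda_\kappa(g_1,g_2,g_3)|\lesssim\delta^{1/p'}\|g_1\|_p\|g_2\|_p\|g_3\|_p .
\]
Apply this to each term of the identity
\[
\Lambda_\kappa(g_1,g_2,g_3)
=\sum_{Q\in\D_1}\Lambda_\kappa(g_1\one_{3Q},\,g_2\one_{3Q},\,g_3\one_Q),
\]
which holds because $\kappa$ is supported in the unit ball.
\end{proof}

\section{Rough Bilinear Singular Integrals}\label{sec:rough}

We normalize $\|\Omega\|_\infty=1$, fix $0<\epsilon<N<\infty$, and let
\[
K(y)=\frac{\Omega(y/|y|)}{|y|^{2d}}\,\one_{\{\epsilon<|y|<N\}} .
\]
No implicit constant will depend on $\epsilon$ or $N$.

\subsection{Decomposition Lemmas}

\begin{lemma}\label{repro}
There are a smooth mean zero function $\Theta$ on $\R^{2d}$, supported in
$\{|y|\le1/2\}$, and a list $\Psi$ of $6d$ admissible triples, such that for
every $\zeta\ne0$
\begin{equation}\label{one}
1=\sum_{\vec\psi\in\Psi}\int_0^\infty\widehat\Theta(t\zeta)
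\prod_{i=1}^3\widehat{\psi^i}(t\xi_i)\,\frac{dt}t .
\end{equation}
\end{lemma}

\begin{proof}
Take an even $\phi\in C_c^\infty(\R^d)$, supported in $\{|x|\le1/20\}$, with
$\int\phi=1$. The function
\[
m(\zeta)=\widehat\phi(\xi_1)\widehat\phi(\xi_2)\widehat\phi(\xi_3)
\]
is the Fourier transform of
$\Phi(y)=\int\phi(y_1+x)\phi(y_2+x)\phi(x)\,dx$, which is smooth and supported
in $\{|y|\le1/4\}$. Let $\Theta=6(\Phi-\Phi*\Phi)$. Then $\Theta$ has the
required support and $\widehat\Theta=6m(1-m)$. It has mean zero because
$m(0)=1$.

The polynomial $H(s)=3s^2-2s^3$ has derivative $6s(1-s)$, and $H(m(t\zeta))$
goes from $1$ to $0$ as $t$ goes from $0$ to $\infty$. Therefore
\begin{equation}\label{ftc}
1=\int_0^\infty\widehat\Theta(t\zeta)
\Big(-t\frac{d}{dt}\,m(t\zeta)\Big)\frac{dt}t .
\end{equation}
Differentiating the $i$th factor of $m(t\zeta)$ produces
$-t\xi_i\cdot(\nabla\widehat\phi)(t\xi_i)$. Here we substitute
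$-\xi_i=\xi_j+\xi_k$, where $j,k$ are the other two indices. This gives
\[
-t\frac{d}{dt}\,m(t\zeta)=\sum_{(i,j,k)}\sum_{\nu=1}^d
(\partial_\nu\widehat\phi)(t\xi_i)\cdot
(t\xi_j)_\nu\,\widehat\phi(t\xi_j)\cdot\widehat\phi(t\xi_k),
\]
with $(i,j,k)$ running over the six permutations of $(1,2,3)$. Put
$a^\nu(x)=-x_\nu\phi(x)$ and $b^\nu=\partial_\nu\phi$. Both have mean zero, the
first because $\phi$ is even. Since
$\partial_\nu\widehat\phi=2\pi\ii\,\widehat{a^\nu}$ and
$\xi_\nu\widehat\phi(\xi)=(2\pi\ii)^{-1}\widehat{b^\nu}(\xi)$, each summand
equals $\widehat{a^\nu}(t\xi_i)\widehat{b^\nu}(t\xi_j)\widehat\phi(t\xi_k)$.
So \eqref{ftc} is \eqref{one}, with $\Psi$ the list of all permutations of the
triples $(a^\nu,b^\nu,\phi)$, $1\le\nu\le d$.
\end{proof}

Since $\widehat\Theta$ is a Schwartz function vanishing at the origin,
\begin{equation}\label{theta}
|\widehat\Theta(\zeta)|\lesssim\min\big(|\zeta|^{1/2},|\zeta|^{-1/2}\big).
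\end{equation}

\begin{lemma}\label{kernel}
For each $t>0$ we can write $K*\Theta_t=\sum_{\ell\ge t}\kappa_{t,\ell}$, a
finite sum over $\ell\in2^\Z$, where $\kappa_{t,\ell}$ is supported in
$\{|y|\le\ell\}$ and
\[
\|\kappa_{t,\ell}\|_\infty\lesssim\ell^{-2d},\qquad
\|\widehat{\kappa_{t,\ell}}\|_\infty\lesssim(t/\ell)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $K^\ell$ be the restriction of $K$ to $\{|y|\le\ell/2\}$ if
$t\le\ell<2t$, and to $\{\ell/4<|y|\le\ell/2\}$ if $\ell\ge2t$. Then
$K=\sum_{\ell\ge t}K^\ell$, with finitely many nonzero terms. Put
$\kappa_{t,\ell}=K^\ell*\Theta_t$. This is supported where
$|y|\le\ell/2+t/2\le\ell$.

If $t\le\ell<2t$, we use $\int K^\ell=0$ to get
\[
|\kappa_{t,\ell}(z)|
=\Big|\int K^\ell(y)\big(\Theta_t(z-y)-\Theta_t(z)\big)dy\Big|
\lesssim t^{-2d-1}\int_{|y|\le\ell}|y|^{1-2d}dy\lesssim\ell^{-2d}.
\]
Hence $\|\widehat{\kappa_{t,\ell}}\|_\infty\le\|\kappa_{t,\ell}\|_1\lesssim1$,
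which suffices because $t/\ell>1/2$.

If $\ell\ge2t$, then
$\|\kappa_{t,\ell}\|_\infty\le\|K^\ell\|_\infty\|\Theta\|_1\lesssim\ell^{-2d}$.
In polar coordinates,
\[
\widehat{K^\ell}(\zeta)=\int_{S^{2d-1}}\Omega(\theta)
\int_Ie^{-2\pi\ii r\theta\cdot\zeta}\,\frac{dr}r\,d\sigma(\theta)
\]
for some interval $I\subset[\ell/4,\ell/2]$, possibly empty. The inner integral
is $O(1)$, and an integration by parts shows that it is
$O(|\ell\theta\cdot\zeta|^{-1})$. It is therefore
$O(|\ell\theta\cdot\zeta|^{-1/2})$. For a unit vector $e$, the function
$|\theta\cdot e|^{-1/2}$ is integrable on $S^{2d-1}$, with integral independent
of $e$. Thus $|\widehat{K^\ell}(\zeta)|\lesssim|\ell\zeta|^{-1/2}$, and by
\eqref{theta}
\[
|\widehat{\kappa_{t,\ell}}(\zeta)|
=|\widehat{K^\ell}(\zeta)|\,|\widehat\Theta(t\zeta)|
\lesssim|\ell\zeta|^{-1/2}|t\zeta|^{1/2}=(t/\ell)^{1/2}. \qedhere
\]
\end{proof}

\subsection{The Sparse Bound}
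Let $f_1,f_2,f_3$ be bounded and compactly supported, and let $1<p<2$. Write
$\Lambda_K(f_1,f_2,f_3)$ as in \eqref{fourier} and multiply the integrand by
\eqref{one}. That integrand is in $L^1$ by Lemma \ref{holder}, and
$\int_0^\infty|\widehat\Theta(t\zeta)|\,dt/t\lesssim1$ by \eqref{theta}. So
Fubini's theorem applies, and a second use of \eqref{fourier} gives
\[
\Lambda_K(f_1,f_2,f_3)=\sum_{\vec\psi\in\Psi}\int_0^\infty
\Lambda_{K*\Theta_t}\big(\psi^1_t*f_1,\ \psi^2_t*f_2,\ \psi^3_t*f_3\big)
\,\frac{dt}t .
\]
Split $K*\Theta_t$ by Lemma \ref{kernel}, and apply Lemma \ref{single} to a
fixed multiple of each piece. With $\gamma=1/(2p')$ we obtain
\begin{align*}
|\Lambda_K(f_1,f_2,f_3)|
&\lesssim\sum_{\vec\psi\in\Psi}\sum_{Q\in\D}\int_0^{\ell(Q)}
\Big(\frac t{\ell(Q)}\Big)^{\gamma}\,|Q|\prod_{i=1}^3(\psi^i_t*f_i)_{p,3Q}
\,\frac{dt}t\\
&=\sum_{\vec\psi\in\Psi}\int_0^1\lambda^{\gamma}\,
\Pi^{\vec\psi}_{p,\lambda}(f_1,f_2,f_3)\,\frac{d\lambda}\lambda ,
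\end{align*}
where we substituted $t=\lambda\ell(Q)$ in each term. Since $\gamma>0$,
Theorem \ref{abstract} yields
\begin{equation}\label{truncated}
|\Lambda_K(f_1,f_2,f_3)|
\lesssim\sup_{\mathcal S}\PSF^{(p,p,p)}_{\mathcal S}(f_1,f_2,f_3).
\end{equation}
The averages $(f)_{p,Q}$ increase with $p$, so \eqref{truncated} holds for all
$1<p<\infty$.

\subsection{Removing the Truncation}
First, \eqref{truncated} extends to all $f_i$ for which its right side is
finite. Indeed, for $\ell\in2^\Z$ with $\ell\ge N$,
\[
\Lambda_{|K|}(|f_1|,|f_2|,|f_3|)
\le\|K\|_\infty\sum_{Q\in\D_\ell}\prod_{i=1}^3\|f_i\|_{L^1(3Q)}<\infty ,
\]
because $\{3Q:Q\in\D_\ell\}$ is $\eta$-sparse. We may therefore apply
\eqref{truncated} to the functions $f_i\one_{\{|x|+|f_i(x)|\le n\}}$, whose
sparse forms are no larger than those of the $f_i$, and let $n\to\infty$ by
dominated convergence.

Next let $q_1,q_2,q_3$ be as in Theorem \ref{main}, and choose
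$1<s<\min_iq_i$. The disjointness of the sets $E_Q$, H\"older's inequality, and
the maximal theorem give
\[
\PSF^{(s,s,s)}_{\mathcal S}(f_1,f_2,f_3)
\le\eta^{-1}\int\prod_{i=1}^3(M|f_i|^s)^{1/s}
\lesssim\prod_{i=1}^3\|f_i\|_{q_i}.
\]
So the forms $\Lambda_K$ are uniformly bounded on
$L^{q_1}\times L^{q_2}\times L^{q_3}$. For $f_i\in C_c^\infty$ they converge to
the principal value as $\epsilon\to0$ and $N\to\infty$, since $\Omega$ has mean
zero. By density they converge for all $f_i\in L^{q_i}$, and the limit is the
bounded extension of $\langle T_\Omega(f_1,f_2),f_3\rangle$. Passing to the
limit in \eqref{truncated} proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{abstract}}\label{sec:proof}

By symmetry we may assume that $\psi^1$ and $\psi^2$ have mean zero. Put
\[
\alpha_i(Q)=\big(\psi^i_{\lambda\ell(Q)}*f_i\big)_{p,3Q},
\qquad (r_1,r_2,r_3)=(2,2,\infty).
\]
For $R\in\D$ and $x\in R$, let $G_{i,R}(x)$ be the $\ell^{r_i}$ norm of the
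sequence of numbers $\alpha_i(Q)$, taken over the dyadic cubes with
$x\in Q\subset R$.

\subsection{The Exceptional Set}
If $Q\subset R$, then on $3Q$ the function $\psi^i_{\lambda\ell(Q)}*f_i$
depends only on the values of $f_i$ in $5Q\subset5R$. Hence, for
$x\in Q\subset R$ and $\ell(Q)=2^k$,
\[
\alpha_i(Q)^p\le Mh_k(x),
\qquad\text{where } h_k=\big|\psi^i_{\lambda2^k}*(f_i\one_{5R})\big|^p .
\]
Only one cube of each side length contains $x$, so
$G_{i,R}(x)^p\le\|(Mh_k(x))_k\|_{\ell^{r_i/p}}$. Moreover,
\[
\int\|(h_k)_k\|_{\ell^{r_i/p}}
=\int\big\|\big(\psi^i_{\lambda2^k}*(f_i\one_{5R})\big)_k\big\|_{\ell^{r_i}}^p
\lesssim\|f_i\one_{5R}\|_p^p=5^d|R|\,(f_i)_{p,5R}^p .
\]
For $i=1,2$ the inequality here is (B). For $i=3$ it follows from the maximal
theorem, as $|\psi^3_t*g|\lesssim Mg$. Since $p<2$ we have $r_i/p>1$, so (C)
applies and shows that
\[
\big|\{x\in R:G_{i,R}(x)>A\,(f_i)_{p,5R}\}\big|\lesssim A^{-p}|R|
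\qquad(A>0).
\]
(If $(f_i)_{p,5R}=0$, this set is empty.) Let $B_R$ be the union of these three
sets. We fix $A$, depending only on $d$, $p$, and $\vec\psi$, so large that
$|B_R|\le|R|/2$ for every $R$.

\subsection{Construction of the Sparse Collection}
All terms of $\Pi^{\vec\psi}_{p,\lambda}$ are nonnegative, so it is enough to
bound the sum over a finite family $\F\subset\D$. For $R\in\F$ write
\[
\Sigma(R)=\sum_{Q\in\F,\ Q\subset R}|Q|\,\alpha_1(Q)\alpha_2(Q)\alpha_3(Q).
\]
Let $\ch(R)$ consist of the maximal cubes among those $Q\in\F$ that are
contained in $B_R$. They are disjoint, with total measure at most $|R|/2$. Let
$\F_R$ consist of the cubes $Q\in\F$ with $Q\subset R$ and $Q\not\subset B_R$.

Fix $x\in R$ lying in some cube of $\F_R$. The smallest such cube contains a
point $x'\notin B_R$, and then every cube of $\F_R$ containing $x$ also
contains $x'$. By H\"older's inequality for sequences,
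\[
\sum_{Q\in\F_R}\alpha_1(Q)\alpha_2(Q)\alpha_3(Q)\one_Q(x)
\le\prod_{i=1}^3G_{i,R}(x')\le A^3\prod_{i=1}^3(f_i)_{p,5R}.
\]
For all other $x\in R$ the left side vanishes. Integrate over $R$, and note
that each remaining cube in the sum $\Sigma(R)$ lies in a member of $\ch(R)$.
The result is
\begin{equation}\label{recursion}
\Sigma(R)\le A^3|R|\prod_{i=1}^3(f_i)_{p,5R}+\sum_{R'\in\ch(R)}\Sigma(R').
\end{equation}

Let $\mathcal R$ be the smallest family that contains the maximal cubes of $\F$
and contains $\ch(R)$ whenever it contains $R$. The members of $\ch(R)$ are
strictly smaller than $R$ and $\F$ is finite, so the iteration of
\eqref{recursion} ends, and it gives
\[
\sum_{Q\in\F}|Q|\,\alpha_1(Q)\alpha_2(Q)\alpha_3(Q)
\le A^3\sum_{R\in\mathcal R}|R|\prod_{i=1}^3(f_i)_{p,5R}.
\]
The sets $E_{5R}=R\setminus\bigcup_{R'\in\ch(R)}R'$, $R\in\mathcal R$, are
pairwise disjoint, and $|E_{5R}|\ge|R|/2=\eta|5R|$. Thus
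$\mathcal S=\{5R:R\in\mathcal R\}$ is $\eta$-sparse, and the right side above
is at most $A^3\,\PSF^{(p,p,p)}_{\mathcal S}(f_1,f_2,f_3)$. \qed

\begin{thebibliography}{99}

\bibitem{Barron} A. Barron, \emph{Weighted estimates for rough bilinear
singular integrals via sparse domination}, New York J. Math. \textbf{23}
(2017); arXiv:1702.04790.

\bibitem{BS} A. Bhojak and S. Shrivastava, \emph{An alternate approach to
bilinear rough singular integrals}, arXiv:2508.19181.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On singular integrals},
Amer. J. Math. \textbf{78} (1956), 289--309.

\bibitem{CDY} M. Cao, B. Du, and K. Yabuta, \emph{Multi-scale analysis for
multilinear operators}, arXiv:2610.16088.

\bibitem{Cen} X. Cen, \emph{Sharp logarithmic bounds and endpoint estimates for
multilinear rough singular integral operators}, arXiv:2612.01785.

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{On commutators of singular
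integrals and bilinear singular integrals}, Trans. Amer. Math. Soc.
\textbf{212} (1975), 315--331.

\bibitem{CM2} R. R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs
pseudo-diff\'erentiels}, Ast\'erisque \textbf{57} (1978).

\bibitem{CCDO} J. M. Conde-Alonso, A. Culiuc, F. Di Plinio, and Y. Ou,
\emph{A sparse domination principle for rough singular integrals}, Anal. PDE
\textbf{10} (2017), 1255--1284.

\bibitem{CDO} A. Culiuc, F. Di Plinio, and Y. Ou, \emph{Uniform sparse
domination of singular integrals via dyadic shifts}, Math. Res. Lett.
\textbf{25} (2018), 21--42.

\bibitem{DX} B. Dan and Q. Xue, \emph{Sparse domination for rough multilinear
singular integrals}, arXiv:2506.17905.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and
singular integral operators via Fourier transform estimates}, Invent. Math.
\textbf{84} (1986), 541--561.

\bibitem{Durcik} P. Durcik, \emph{An $L^4$ estimate for a singular entangled
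quadrilinear form}, Math. Res. Lett. \textbf{22} (2015), 1317--1332.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities},
Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{CFA} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed.,
Springer, 2014.

\bibitem{MFA} L. Grafakos, \emph{Modern Fourier Analysis}, 3rd ed., Springer,
2014.

\bibitem{GHH} L. Grafakos, D. He, and P. Honz\'{\i}k, \emph{Rough bilinear
singular integrals}, Adv. Math. \textbf{326} (2018), 54--78.

\bibitem{GHS} L. Grafakos, D. He, and L. Slav\'{\i}kov\'a,
\emph{$L^2\times L^2\to L^1$ boundedness criteria}, Math. Ann. \textbf{376}
(2020), 431--455.

\bibitem{GWX} L. Grafakos, Z. Wang, and Q. Xue, \emph{Sparse domination and
weighted estimates for rough bilinear singular integrals}, J. Fourier Anal.
Appl. \textbf{28} (2022); arXiv:2009.02456.

\bibitem{KMT} T. Kato, A. Miyachi, and N. Tomita, \emph{Boundedness of bilinear
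pseudo-differential operators of $S_{0,0}$-type on $L^2\times L^2$},
arXiv:1901.07237.

\bibitem{Lacey} M. T. Lacey, \emph{An elementary proof of the $A_2$ bound},
Israel J. Math. \textbf{217} (2017), 181--195.

\bibitem{LM} M. T. Lacey and D. Mena, \emph{The sparse $T1$ theorem}, Houston
J. Math. \textbf{43} (2017); arXiv:1610.01531.

\bibitem{LLO} A. K. Lerner, E. Lorist, and S. Ombrosi, \emph{Operator-free
sparse domination}, Forum Math. Sigma \textbf{10} (2022), e15.

\bibitem{Seeger} A. Seeger, \emph{Singular integral operators with rough
convolution kernels}, J. Amer. Math. Soc. \textbf{9} (1996), 95--105.

\bibitem{Wu} Y. Wu, \emph{Sparse bounds and joint oscillation for bilinear
rough commutators}, arXiv:2609.27591.

\end{thebibliography}

\end{document}
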